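\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title{Ground states over cones with arbitrary fibering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a $C^1$ functional and $Y$ an open cone in a Banach space. Figueiredo, Ramos Quoirin and Silva found a ground state of $\Phi$ relative to $Y$ when every map $t\mapsto\Phi(tu)$, $u\in Y$, has exactly one critical point. We ask only that a single one of these maps increase near zero and decrease near infinity. Under a properness condition on the Nehari set, we construct a Cerami type sequence lying exactly on this set and inside $Y$. This leads to relative ground states and, for even functionals, to multiple critical points in $Y$. No Palais--Smale assumption is needed for compact perturbations of convex functionals. For general weakly lower semicontinuous functionals, additional compactness is unnecessary with two critical points per ray, and unavoidable with three. We apply the results to elliptic equations and systems without monotonicity conditions on the nonlinearity.
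\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many elliptic boundary value problems can be written as $\Phi'(u)=0$, where $\Phi$ is a $C^1$ functional on a Banach space $X$. Nontrivial solutions of least energy, or \emph{ground states}, are usually sought in the Nehari set
$$\cN:=\{u\neq 0:\ J(u)=0\},\qquad J(u):=\Phi'(u)u .$$
A point $tu$ with $t>0$ lies in $\cN$ exactly when $t$ is a critical point of the \emph{fibering map} $\varphi_u(t):=\Phi(tu)$. The Nehari method, as presented by Szulkin and Weth \cite{SW}, starts from the following assumption on every $u\neq0$:
\begin{itemize}
\item[(H1)] $\varphi_u$ has exactly one critical point in $(0,\infty)$, and attains its maximum there.
\end{itemize}
For the model problem
$$-\Delta u=b(x)|u|^{r-2}u,\qquad u\in H_0^1(\Omega),\qquad 2<r<2^*,$$
this is true only when $\int_\Omega b|u|^r>0$. Figueiredo, Ramos Quoirin and Silva \cite{FRS} were thus led to work in an open cone $Y\subset X\setminus\{0\}$, with the compactness condition
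\begin{itemize}
\item[(HY)$_d$] Every sequence in $\cN\cap Y$ along which $\Phi$ tends to $d$ has a subsequence converging weakly to a point of $Y$.
\end{itemize}
In their main theorem \cite[Theorem 2.1]{FRS} the space $X$ is reflexive, $\Phi(0)=0$, and $\Phi$ and $J$ are weakly lower semicontinuous. It states that $c:=\inf_{\cN\cap Y}\Phi$ is positive and attained at a critical point if (HY)$_c$ holds and (H1) is satisfied throughout $Y$. This point minimizes the energy among the critical points in $Y$, and is called a \emph{ground state relative to $Y$}.

Several abstract results have followed. Leite, Ramos Quoirin and Silva \cite{LRS} treat functionals with two critical points on each ray. Perera, Ramos Quoirin and Silva \cite{PeRS} obtain multiplicity results on cones where each fibering map has exactly one nondegenerate local maximizer, or exactly one such minimizer. Pereira, Santos J\'unior and J.~F.~F.~Silva \cite{PSS} keep (H1), and replace (HY)$_c$ by a Palais--Smale condition on $\cN$ together with an energy barrier at $\partial Y$. Most recently, Pereira, Ramos Quoirin, Santos J\'unior and K.~Silva \cite{PRSS} relax (H1) to the uniqueness of the local maximizer. They identify the corresponding Nehari level with a mountain pass level, even for continuous functionals, and show that it is critical when $\Phi$ is $C^1$ and satisfies the Palais--Smale condition. For Schr\"odinger equations, flat maxima had been allowed earlier by de Paiva, Kryszewski and Szulkin \cite{PKS}. All these works single out a critical point, or a connected set of them, on each fiber. In applications this comes from homogeneity or monotonicity, and it can be destroyed by changing the nonlinearity on a bounded interval.

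Our aim is to do without any such selection. Instead of (H1) for all $u\in Y$, we require for \emph{one} $u\in Y$ that $\varphi_u'$ be positive near $0$ and negative near $\infty$. The fibering maps may have any number of critical points, degenerate or not, and this number may vary with $u$. The role of $c$ is taken by a minimax level $m$, which equals $c$ under (H1). We prove the following.
\begin{itemize}
\item If the radial projection is proper on a sublevel of $\cN\cap Y$ above $m$, then there are $u_n\in\cN\cap Y$ with $\Phi(u_n)\to m$ and $\|u_n\|\|\Phi'(u_n)\|\to0$ (Theorem \ref{main}). Neither reflexivity nor semicontinuity is used. Compactness of such sequences gives a ground state relative to $Y$ and, for even $\Phi$, multiple critical points in $Y$ (Theorem \ref{mult}). The abstract theorem of \cite{PSS} is a special case.
\item If $\Phi$ is a compact perturbation of a convex functional, as in all the elliptic problems of \cite{FRS}, then the required compactness follows from $c>-\infty$ and the conditions (HY)$_d$ (Corollary \ref{convex}).
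\item For weakly lower semicontinuous $\Phi$, the single condition (HY)$_m$ suffices when all fibering maps rise and then fall (Theorem \ref{uni}). This contains \cite[Theorem 2.1]{FRS} and allows two critical points per ray. With three, the other hypotheses of that theorem no longer give any critical point in $Y$ (Proposition \ref{counter}). So some additional compactness must be assumed when (H1) is removed.
\end{itemize}

The mountain pass theorem \cite{AR} does not give these results directly: the origin need not be a local minimizer, and $Y$ need not be convex or invariant under a gradient flow. We use instead the fact that, off $\cN$, the energy can be lowered by moving along rays, which never leaves the cone. Our descending flow is radial, with no bound on its speed, except in a collar around $\cN\cap Y$. The direction of a trajectory is then Lipschitz in time, and this is enough for global existence.

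The construction has several precedents. Weighted Palais--Smale sequences are due to Cerami \cite{Ce}. Sequences satisfying a scaling identity asymptotically go back to Jeanjean \cite{J}, and a related deformation theory is given by Ikoma and Tanaka \cite{IT}. Bartsch and Soave \cite{BS} place such sequences on the constraint when each fiber meets it once. Ghoussoub and Preiss \cite{GP} locate them near a separating set on which the infimum of $\Phi$ is the minimax level, which for $\cN\cap Y$ would require $m=c$. Our exit sets are in the spirit of Conley \cite{Co}.

Section 2 contains the abstract theorems. Section 3 treats two classes of functionals and the counterexample. Sections 4 and 5 deal with equations and systems, respectively.

\subsection*{Notation}
\begin{itemize}
\item $S$ is the unit sphere of $X$, $\hat u:=u/\|u\|$, and $S^{k-1}$ is the unit sphere of $\R^k$.
\item Closures, interiors and boundaries refer to the norm topology. Weak convergence is written $\rightharpoonup$, and weak (semi)continuity is meant sequentially.
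\item $\Omega\subset\R^N$ is a bounded domain, $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $p^*$ is the critical Sobolev exponent.
\item $\lambda_1(p)$ and $\phi_1$ are the first Dirichlet eigenvalue of $-\Delta_p$ and a positive eigenfunction.
\item $C,C',C_\eps$ are positive constants that may change from line to line.
\end{itemize}

\section{Main results}

In this section $X$ is a real Banach space, and $Y\subset X\setminus\{0\}$ is a nonempty open set such that $T_u:=\{t>0: tu\in Y\}$ is an interval for every $u\in Y$. Open cones, for which $T_u=(0,\infty)$, are the main example; their intersections with spherical shells are also allowed. We assume only that $\Phi\in C^1(Y,\R)$. Critical points and critical values are always those of $\Phi$ in $Y$.

Let
\begin{align*}
Y_0&:=\{u\in Y:\ \varphi_u'>0\text{ in }T_u\cap(0,1]\},\\
Y_\infty&:=\{u\in Y:\ \varphi_u'<0\text{ in }T_u\cap[1,\infty)\}.
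\end{align*}
We denote by $\Gamma$ the set of continuous paths $\gamma:[0,1]\to Y$ from $Y_0$ to $Y_\infty$, and put
$$c:=\inf_{\cN\cap Y}\Phi,\qquad m:=\inf_{\gamma\in\Gamma}\max_{[0,1]}\Phi\circ\gamma .$$
Since $J$ changes sign along every $\gamma\in\Gamma$, we have $c\le m$. Our substitute for (H1) is:
\begin{itemize}
\item[(H0)] $\varphi_u'>0$ near the left end of $T_u$, and $\varphi_u'<0$ near its right end.
\end{itemize}
If (H0) holds for some $u\in Y$, then a segment of its ray belongs to $\Gamma$, so
\begin{equation}\label{cm}
c\le m\le \max_{T_u}\varphi_u<\infty .
\end{equation}
If $Y$ is a cone and $\Phi$ is continuous at the origin with $\Phi(0)=0$, then $\Phi>0$ in $Y_0$, and hence $m\ge0$.

A \emph{Nehari--Cerami sequence at level $d$} is a sequence $(u_n)$ such that
$$u_n\in\cN\cap Y,\qquad \Phi(u_n)\to d,\qquad \|u_n\|\,\|\Phi'(u_n)\|\to0 .$$
For $L,d\in\R$ we consider the conditions:
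\begin{itemize}
\item[(HP)$_L$] If $u_n\in\cN\cap Y$, $\Phi(u_n)\le L$ and $(\hat u_n)$ converges in norm, then a subsequence of $(u_n)$ converges to a point of $Y$.
\item[(HC)$_d$] Every Nehari--Cerami sequence at level $d$ has a subsequence converging weakly to a critical point $u\in Y$ with $\Phi(u)=d$.
\end{itemize}
The first one concerns only sequences whose directions already converge. It follows from the conditions (HY)$_d$ when $c>-\infty$; see Lemma \ref{HYHP}.

\subsection{Cones where $\varphi_u$ has arbitrarily many critical points}

\begin{theorem}\label{main}
Assume that $-\infty<m<L$ and that {\rm(HP)$_L$} holds. Then there is a Nehari--Cerami sequence at level $m$. In addition:
\begin{enumerate}
\item If {\rm(HC)$_m$} holds, then $m$ is a critical value.
\item If $c>-\infty$ and {\rm(HC)$_d$} holds for all $d\in[c,m]$, then $\Phi$ has a ground state relative to $Y$, at a level in $[c,m]$.
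\end{enumerate}
\end{theorem}

The proof rests on three lemmas, in which (HP)$_L$ is assumed. We write
$$\cN_L:=\{u\in\cN\cap Y:\Phi(u)\le L\},\qquad U:=\{u\in Y:\Phi(u)<L\},$$
and $\Sigma:=\{\hat u:u\in Y\}$, which is open in $S$. By the \emph{symmetric case} we mean that $Y=-Y$ and $\Phi$ is even.

\begin{lem}\label{collar}
There are a set $Z\subset\Sigma$, closed in $S$, and continuous functions $0<r_0<r_1<r_2<r_3$ on $\Sigma$, with $r_i(w)w\in Y$ for $w\in\Sigma$, such that $\cN_L$ lies in the interior of
$$O:=\{tw:\ w\in Z,\ r_1(w)\le t\le r_2(w)\}\subset Y .$$
In the symmetric case one can take $Z=-Z$ and $r_i$ even.
\end{lem}

\begin{proof}
By (HP)$_L$ and the continuity of $\Phi$ and $J$, a sequence in $\cN_L$ with convergent directions has a subsequence converging in $\cN_L$. Thus $\{\hat u:u\in\cN_L\}$ is closed in $S$, and it has a closed neighbourhood $Z$ in $S$ contained in $\Sigma$.

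Call a quadruple of numbers $0<r_0<r_1<r_2<r_3$ admissible at $w\in\Sigma$ if $r_iw\in Y$ for all $i$, and $r_1<t<r_2$ whenever $t>0$ and $tw\in\cN_L$. Admissible quadruples form a convex set. This set is nonempty, because $\{t>0:tw\in\cN_L\}$ is a compact subset of the open interval $\{t>0:tw\in Y\}$. By (HP)$_L$ and the openness of $Y$, a quadruple admissible at $w$ remains admissible near $w$. A partition of unity on $\Sigma$ now gives the functions $r_i$. In the symmetric case, replace $Z$ by $Z\cap(-Z)$ and each $r_i$ by its even part.
\end{proof}

We define the open \emph{exit sets}
\begin{align*}
E_0&:=\{u\in U:\ \|u\|<r_1(\hat u),\ J(u)>0\},\\
E_\infty&:=\{u\in U:\ \|u\|>r_2(\hat u),\ J(u)<0\},
\end{align*}
and $E:=E_0\cup E_\infty$. Note that $E\cap O=\emptyset$.

\begin{lem}\label{exit}\strut
\begin{enumerate}
\item $\overline{E_0}\cap U\subset Y_0$ and $\overline{E_\infty}\cap U\subset Y_\infty$.
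\item Let $u\in Y_0\cap U$ and $t\in T_u\cap(0,1]$. Then $\Phi(tu)\le\Phi(u)$, and $tu\in E_0$ if $t\|u\|<r_1(\hat u)$. The same holds for $Y_\infty$ and $E_\infty$, with $t\ge1$ and $t\|u\|>r_2(\hat u)$.
\item Every path in $U$ from $E_0$ to $E_\infty$ contains a point $u\notin E$ with $\Phi(u)\ge m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in\overline{E_0}\cap U$. Then $J(u)\ge0$ and $\|u\|\le r_1(\hat u)$, so no point $tu$ with $0<t\le1$ belongs to $\cN_L$. In particular $J(u)>0$. If $\varphi_u'$ had zeros in $T_u\cap(0,1)$, the largest one would satisfy $\Phi(tu)<\Phi(u)<L$, so that $tu\in\cN_L$. Hence $u\in Y_0$. The case of $E_\infty$ is analogous, and (2) follows from the definitions.

For a path $\gamma$ as in (3), let
$$s_1:=\inf\{s:\gamma(s)\in E_\infty\},\qquad s_0:=\sup\{s\le s_1:\gamma(s)\in E_0\}.$$
By (1), $\gamma(s_0)\in Y_0$ and $\gamma(s_1)\in Y_\infty$, so $s_0<s_1$. After reparametrization, $\gamma|_{[s_0,s_1]}$ belongs to $\Gamma$. It avoids $E$ because $E_0$ and $E_\infty$ are open.
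\end{proof}

The next lemma is the main step. Its hypothesis involves $\Phi'$ only at points of $\cN\cap Y$. The functional $\ell$ will be zero except in the proof of Theorem \ref{mult}.

\begin{lem}\label{def}
Let $d<L$ and $\ell\in X^*$. Suppose that no Nehari--Cerami sequence at level $d$ satisfies $\ell(\hat u_n)\to0$. Then there are $\eps\in(0,L-d)$ and a continuous map $\eta:U\to U$, odd in the symmetric case, such that:
\begin{enumerate}
\item $\eta(E_0)\subset E_0$ and $\eta(E_\infty)\subset E_\infty$;
\item $u$ is joined to $\eta(u)$ by a path in $U$ along which $\Phi$ is nonincreasing;
\item if $\Phi(u)\le d+\eps$ and $|\ell(\hat u)|\le\eps$, then $\eta(u)\in E$ or $\Phi(\eta(u))<d-\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis there is $\delta\in(0,L-d)$ such that $\|u\|\|\Phi'(u)\|>\delta$ on $\cN\cap A$, where
$$A:=\{u\in U\setminus E:\ |\Phi(u)-d|\le\delta,\ |\ell(\hat u)|\le\delta\}.$$
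The set $A$ is closed in $U$.

\smallskip\noindent\emph{Step 1: the vector field.} Call $(\lambda,v)\in\R\times X$ admissible at $u\in U$ if
\begin{itemize}
\item[(a)] $\lambda J(u)\ge0$ and $\Phi'(u)v\ge0$, and $\lambda J(u)+\Phi'(u)v\ge1$ when $u\in A$;
\item[(b)] $\|v\|\le\|u\|/\delta$, and $v=0$ when $u\notin O$;
\item[(c)] $\lambda\le0$ when $\|u\|\le r_0(\hat u)$, and $\lambda\ge0$ when $\|u\|\ge r_3(\hat u)$.
\end{itemize}
The pairs admissible at $u$ form a convex set. For each $z\in U$ there is a pair which is admissible in a whole neighbourhood of $z$:
\begin{itemize}
\item If $z\notin A$, take $(0,0)$.
\item If $z\in A\cap\cN$, take $(0,v)$ with $\|v\|<\|z\|/\delta$ and $\Phi'(z)v>1$. Here we use that $z$ is an interior point of $O$.
\item If $z\in A\setminus\cN$, take $(2/J(z),0)$. To check (c), suppose that $J(z)>0$. Since $z\notin E_0$, we have $\|z\|\ge r_1(\hat z)>r_0(\hat z)$. So the first requirement in (c) is void near $z$, and the second one is satisfied. The case $J(z)<0$ is analogous.
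\end{itemize}
A locally Lipschitz partition of unity yields a locally Lipschitz map $u\mapsto(\lambda(u),v(u))$ which is admissible at every $u\in U$. In the symmetric case we replace $\lambda$ by its even part and $v$ by its odd part, which preserves admissibility by convexity.

\smallskip\noindent\emph{Step 2: global existence.} Let $\sigma:[0,T)\to U$ be the maximal solution of
$$\dot\sigma=-\lambda(\sigma)\sigma-v(\sigma),\qquad\sigma(0)=u\in U.$$
By (a), $\Phi\circ\sigma$ is nonincreasing. By (b), the curve
$$y(t):=\exp\Big(\int_0^t\lambda(\sigma(s))\,ds\Big)\sigma(t)$$
satisfies $\|\dot y\|\le\|y\|/\delta$. Since $\hat y=\hat\sigma$, and $\|\hat x-\hat z\|\le2\|x-z\|/\|z\|$ for all $x,z\neq0$, we obtain
\begin{equation}\label{lip}
\|\hat\sigma(t)-\hat\sigma(t')\|\le\frac2\delta\,|t-t'| .
\end{equation}

Suppose that $T<\infty$. Then $\hat\sigma(t)$ converges to some $w\in S$ as $t\to T$. If $\sigma(t_n)\in O$ for some $t_n\to T$, then $w\in Z$, and a subsequence of $(\sigma(t_n))$ converges to a point $sw\in Y$ with $r_1(w)\le s\le r_2(w)$. Otherwise $v(\sigma)=0$ on some interval $[t_0,T)$. There $\hat\sigma=w\in\Sigma$, and (c) gives
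$$\min\{\|\sigma(t_0)\|,r_0(w)\}\le\|\sigma(t)\|\le\max\{\|\sigma(t_0)\|,r_3(w)\},$$
so $\sigma$ stays in a compact segment contained in $Y$.

In both cases $\sigma(t)$ accumulates, as $t\to T$, at a point $z\in Y$. Moreover $z\in U$, since $\Phi(z)\le\Phi(u)$. Solutions starting close to $z$ exist for a uniform positive time, which contradicts the maximality of $T$. Hence $T=\infty$.

\smallskip\noindent\emph{Step 3: conclusion.} Choose $\eps>0$ with $\eps(1+6\|\ell\|/\delta)\le\delta$, and set $\eta(u):=\sigma(3\eps)$. This map is continuous, odd in the symmetric case, and satisfies (2).

In $E_0$ we have $v=0$ and $\lambda\ge0$, so the motion is radial and directed towards the origin. By Lemma \ref{exit}(1)--(2), such a motion cannot leave $E_0$. The same argument applies to $E_\infty$. Thus both sets are positively invariant, which gives (1).

Finally, let $u$ be as in (3), and suppose that $\eta(u)\notin E$ and $\Phi(\eta(u))\ge d-\eps$. By the invariance of $E$, the monotonicity of $\Phi\circ\sigma$ and \eqref{lip}, we have $\sigma(t)\in A$ for $0\le t\le3\eps$. Then (a) yields $\Phi(\eta(u))\le\Phi(u)-3\eps\le d-2\eps$, a contradiction.
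\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is no Nehari--Cerami sequence at level $m$, and apply Lemma \ref{def} with $d=m$ and $\ell=0$. Take $\gamma\in\Gamma$ with $\max\Phi\circ\gamma\le m+\eps$. By Lemma \ref{exit}(2) we may prolong $\gamma$ radially at both ends, without increasing this maximum, so that it runs from $E_0$ to $E_\infty$. Then $\eta\circ\gamma$ is a path in $U$ from $E_0$ to $E_\infty$, and $\Phi<m-\eps$ at all its points outside $E$. This contradicts Lemma \ref{exit}(3). Assertion (1) follows at once.

For (2), let $d$ be the infimum of the critical values, so that $c\le d\le m$. Critical points whose energies tend to $d$ form a Nehari--Cerami sequence, and (HC)$_d$ shows that $d$ is a critical value.
\end{proof}

The link with the compactness condition of \cite{FRS} is the following.

\begin{lem}\label{HYHP}
If $c>-\infty$ and {\rm(HY)$_d$} holds for all $d\le L$, then {\rm(HP)$_L$} holds.
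\end{lem}

\begin{proof}
Let $u_n\in\cN_L$ and $\hat u_n\to w$. Along a subsequence, $\Phi(u_n)\to d\in[c,L]$ and $u_n\rightharpoonup u\in Y$. Then $(u_n)$ is bounded, and we may assume that $\|u_n\|\to t$. Hence $u_n\to tw=u$.
\end{proof}

\begin{rmk}
In \cite[Section 2]{PSS}, (H1) holds in a cone $Y$. The critical point $t_w$ of $\varphi_w$ is bounded away from zero on $S\cap Y$ and bounded on its compact subsets. Moreover, there is $L_0>c$ such that $\liminf\Phi(t_{w_n}w_n)\ge L_0$ whenever $w_n\in S\cap Y$ converges to a point of $\partial Y$. These assumptions give (HP)$_L$ for $L<L_0$, and $m=c$ by \eqref{cm}. Theorem \ref{main} then provides a Palais--Smale sequence in $\cN\cap Y$ at level $c$. The abstract existence theorem of \cite{PSS} follows, and its smoothness assumption on the norm is not needed.
\end{rmk}

We next adapt the genus argument of the symmetric mountain pass theorem \cite{AR,R}.

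\begin{theorem}\label{mult}
In the symmetric case, assume $m>-\infty$, {\rm(HP)$_L$}, and {\rm(HC)$_d$} for $m\le d<L$. Let $h:S^{k-1}\to Y$ be odd and continuous. Suppose that {\rm(H0)} holds on its image, and that
$$\sup\{\Phi(tu):\ u\in h(S^{k-1}),\ t\in T_u\}<L .$$
Then $\Phi$ has at least $k$ pairs of critical points in $Y$, with energies in $[m,L)$.
\end{theorem}

\begin{proof}
Let $\gen$ denote the Krasnoselskii genus. It is monotone and subadditive, and equals $k$ on the boundary of a bounded symmetric open neighbourhood of $0$ in $\R^k$ \cite[Propositions 7.5 and 7.7]{R}.

Let $D:=\{x\in\R^k:1\le|x|\le2\}$. Let $\mathcal F$ be the set of odd continuous maps $f:D\to U$ which send the inner sphere into $E_0$ and the outer sphere into $E_\infty$. It contains
$$f_0(x):=\big((2-|x|)\,r_0(w)+(|x|-1)\,r_3(w)\big)w,\qquad w:=\frac{h(x/|x|)}{\|h(x/|x|)\|}.$$
Indeed, all points of $\cN\cap Y$ on the ray of $w$ belong to $\cN_L$, so (H0) gives $J(r_0(w)w)>0>J(r_3(w)w)$. Set
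$$F(f,d):=\{x\in D:\ f(x)\notin E,\ \Phi(f(x))\ge d\},\qquad \nu(d):=\min_{f\in\mathcal F}\gen F(f,d).$$
The function $\nu$ is nonincreasing, takes values in $\{0,\dots,k\}$, and vanishes for $d>\max\Phi\circ f_0$.

Let $d\le m$. The compact symmetric set $F(f,d)$ avoids the two spheres and, by Lemma \ref{exit}(3), meets every path in $D$ joining them. So the component of $0$ in $\R^k\setminus F(f,d)$ is bounded, open and symmetric, and its boundary lies in $F(f,d)$. Thus $\nu(d)=k$. Consequently the jumps of $\nu$ occur in $[m,L)$ and add up to $k$.

We may assume that the set $K$ of critical points with energy in $[m,L)$ is finite. Let $d\in[m,L)$. If $d$ is not a critical value, take $\ell=0$; otherwise take $\ell\in X^*$ with no zero in $K$. In either case (HC)$_d$ shows that Lemma \ref{def} applies. For $f\in\mathcal F$ we have $\eta\circ f\in\mathcal F$ and
$$F(\eta\circ f,d-\eps)\subset F(f,d+\eps)\cup\{x\in D:\ |\ell(f(x))|\ge\eps\|f(x)\|\}.$$
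The last set has genus at most one, and is empty if $\ell=0$. Hence $\nu$ jumps only at critical values, and by at most one. There are therefore at least $k$ critical values in $[m,L)$.
\end{proof}

The same deformation treats potential wells. The next result is a counterpart of \cite[Theorems 2.2--2.4]{FRS} in which no uniqueness, nondegeneracy or second derivative appears.

\begin{theorem}\label{well}
Assume {\rm(HP)$_L$}, and let $L_0\le L$. Let $W$ be a connected component of $\{u\in Y:\Phi(u)<L_0\}$ disjoint from $Y_0\cup Y_\infty$. Set $m_0:=\inf_W\Phi$, and let $m_1$ be the infimum of $\max\Phi\circ\gamma$ over the paths $\gamma$ in $Y$ from $W$ to $Y_0\cup Y_\infty$. Then $m_0<L_0\le m_1$, and each $m_i$ lying in $(-\infty,L)$ is the level of a Nehari--Cerami sequence.
\end{theorem}

\begin{proof}
A path which starts in $W$ and stays below $L_0$ remains in $W$, so $m_1\ge L_0$. Suppose that the last assertion fails, and apply Lemma \ref{def} with $d=m_i$ and $\ell=0$. Then $\eta(W)\subset W$, and $W\cap\overline E=\emptyset$ by Lemma \ref{exit}(1).

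If $i=0$, a point $u\in W$ with $\Phi(u)\le m_0+\eps$ satisfies $\Phi(\eta(u))<m_0$, which is absurd. If $i=1$, Lemma \ref{exit}(2) gives a path $\gamma$ from $W$ to $E$ with $\max\Phi\circ\gamma\le m_1+\eps$. Stop $\eta\circ\gamma$ when it first meets $\overline E$. The resulting path joins $W$ to $Y_0\cup Y_\infty$ and avoids $E$. It therefore stays below $m_1-\eps$, which is again absurd.
\end{proof}

\subsection{Cones where $\varphi_u$ rises and then falls}

Under the following condition, which allows inflection points and flat maxima, neither (HP)$_L$ nor (HC)$_d$ is needed:
\begin{itemize}
\item[(HU)] There is $t_u>0$ such that $\varphi_u$ is nondecreasing in $(0,t_u]$ and nonincreasing in $[t_u,\infty)$.
\end{itemize}
The proof combines the minimization argument of \cite{FRS} with the standard deformation of an optimal path; see for instance \cite[Chapter 4]{W}.

\begin{theorem}\label{uni}
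Let $Y$ be an open cone and let $\Phi$ be weakly lower semicontinuous in $Y$. Assume {\rm(H0)} and {\rm(HU)} for all $u\in Y$, $m>-\infty$, and {\rm(HY)$_m$}. Then $m=\min_{u\in Y}\max\varphi_u$, and $m$ is a critical value. If every critical point of every $\varphi_u$ is a global maximum point, then $m=c$.
\end{theorem}

\begin{proof}
Consider the open sets
\begin{align*}
V_0&:=\{u\in Y:\ \Phi(tu)>\Phi(u)\text{ for some }t>1\},\\
V_\infty&:=\{u\in Y:\ \Phi(tu)>\Phi(u)\text{ for some }t\in(0,1)\}.
\end{align*}
They contain $Y_0$ and $Y_\infty$, respectively, and are disjoint by (HU). So every $\gamma\in\Gamma$ passes through a point $u\notin V_0\cup V_\infty$, at which $\Phi(u)=\max\varphi_u$. With \eqref{cm}, this gives $m=\inf_{u\in Y}\max\varphi_u$, and also the last assertion.

Take $u_n\in\cN\cap Y$ with $\Phi(u_n)=\max\varphi_{u_n}\to m$. We may assume that $u_n\rightharpoonup u\in Y$. Then $\Phi(tu)\le\liminf\Phi(tu_n)\le m$ for all $t>0$, so $\max\varphi_u=m$.

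By (H0) there are $t_0<t_1$ with $t_0u\in Y_0$ and $t_1u\in Y_\infty$, and the compact set $K:=\varphi_u^{-1}(m)$ lies in $(t_0,t_1)$. Suppose that $\Phi'(tu)\neq0$ for all $t\in K$. A partition of unity gives a continuous $v:[t_0,t_1]\to X$, vanishing at the endpoints, with $\Phi'(tu)v(t)>0$ on $K$. For small $s>0$ the path $t\mapsto tu-sv(t)$ joins $Y_0$ to $Y_\infty$ within $Y$, and $\Phi<m$ along it. This contradicts the definition of $m$.
\end{proof}

\begin{rmk}\label{two}
Condition (H1) implies (H0) and (HU), and also $\max\varphi_u>0$ if $\Phi\in C^1(X,\R)$ and $\Phi(0)=0$. Thus Theorem \ref{uni} contains \cite[Theorem 2.1]{FRS}. Note also that (H0) implies (HU) whenever $\varphi_u$ has at most two critical points.
\end{rmk}

\section{Some classes of functionals and an example}

From now on $Y$ is an open cone, $\Phi\in C^1(X,\R)$ and $\Phi(0)=0$.

\subsection{Compact perturbations of convex functionals}

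Assume that
\begin{equation}\label{class}
\Phi=I_0-I,\qquad I_0,I\in C^1(X,\R),\qquad I_0\text{ convex},\qquad I'\text{ completely continuous},
\end{equation}
where the last condition means that $I'(u_n)\to I'(u)$ whenever $u_n\rightharpoonup u$. By the mean value theorem $I$ is weakly continuous, so $\Phi$ is weakly lower semicontinuous.

\begin{cor}\label{convex}
Assume \eqref{class}, {\rm(H0)} for one $u\in Y$, and $c>-\infty$. Suppose that, for some $L>m$, {\rm(HY)$_d$} holds for all $d\le L$. Then {\rm(HP)$_L$} holds, and so does {\rm(HC)$_d$} for $d\le L$. Consequently $m$ is a critical value and $\Phi$ has a ground state relative to $Y$. The latter is a ground state of $\Phi$ if $\cN\subset Y$.
\end{cor}

\begin{proof}
We have $0\le m<\infty$, and Lemma \ref{HYHP} gives (HP)$_L$. Let $(u_n)$ be a Nehari--Cerami sequence at level $d\le L$. Along a subsequence $u_n\rightharpoonup u\in Y$. Then $\liminf\|u_n\|>0$, so $\Phi'(u_n)\to0$ and $I_0'(u_n)\to I'(u)$. By convexity,
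$$I_0(v)\ge I_0(u_n)+I_0'(u_n)(v-u_n)\qquad\text{for all }v\in X.$$
The choice $v=u$ and weak lower semicontinuity give $I_0(u_n)\to I_0(u)$, so $\Phi(u)=d$. Passing to the limit for arbitrary $v$, we get $I_0(v)\ge I_0(u)+I'(u)(v-u)$. Hence $I_0'(u)=I'(u)$, which proves (HC)$_d$. Theorem \ref{main} now applies.
\end{proof}

The next result plays the role of \cite[Corollary 3.1]{FRS}, with a condition at infinity in place of monotonicity along rays.

\begin{cor}\label{QB}
Let $X$ be reflexive and assume \eqref{class}. Suppose also that $\Phi=Q-\frac1\theta B$, where $B\in C^1(X,\R)$ is weakly upper semicontinuous and $\theta$-homogeneous, and that $Y=\{B>0\}\neq\emptyset$. Assume that, for some $\kappa\in(0,\theta)$,
\begin{enumerate}
\item $Q'(u)u\ge C\|u\|^\kappa$ for all $u\in Y$;
\item $Q'(u)u=o(\|u\|^\theta)$ and $\theta Q(u)-Q'(u)u\to\infty$ as $\|u\|\to\infty$ in $Y$.
\end{enumerate}
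Then $m$ is a positive critical value, and $\Phi$ has a ground state relative to $Y$. It is a ground state of $\Phi$ if the inequality in {\rm(1)} holds in all of $X$. If $Q$ and $B$ are even and there is an odd continuous map $S^{k-1}\to Y$, then $\Phi$ has at least $k$ pairs of critical points in $Y$ with positive energy.
\end{cor}

\begin{proof}
By homogeneity and continuity, $B(u)\le C'\|u\|^\theta$. On $\cN\cap Y$ we have
$$C\|u\|^\kappa\le Q'(u)u=B(u)\le C'\|u\|^\theta,\qquad \theta\Phi(u)=\theta Q(u)-Q'(u)u .$$
So $\|u\|$ and $B(u)$ are bounded away from zero on $\cN\cap Y$, and the sublevels of $\Phi$ in this set are bounded. Reflexivity and the semicontinuity of $B$ and $\Phi$ give (HY)$_d$ for all $d$, and $c>-\infty$.

By (1), there is $R>0$ such that $J(u)\ge C\|u\|^\kappa$ for $u\in Y$ with $\|u\|\le R$. By (2), $J(tu)<0$ for large $t$, uniformly for $u$ in compact subsets of $Y$. Hence (H0) holds in $Y$, and $\max\varphi_u$ is bounded on compact subsets of $Y$. Every path in $\Gamma$, prolonged radially towards the origin, meets $\{u\in Y:\|u\|=R\}$, where $\Phi\ge CR^\kappa/\kappa$. Thus $m>0$. Finally, if (1) holds in $X$, then $\cN\subset Y$. The conclusions follow from Corollary \ref{convex} and Theorem \ref{mult}, with $L$ large.
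\end{proof}

\subsection{An example with three critical points per ray}

The next result shows that (HC)$_m$ cannot be deleted from Theorem \ref{main}(1), and that \eqref{class} cannot be replaced in Corollary \ref{convex} by the semicontinuity assumptions of \cite{FRS}. It also shows that the number two in Remark \ref{two} is optimal.

\begin{prop}\label{counter}
There are a Hilbert space $X$, an open cone $Y$ and $\Phi\in C^1(X,\R)$ with $\Phi(0)=0$, such that:
\begin{enumerate}
\item $\Phi$ and $J$ are weakly lower semicontinuous in $X$;
\item each $\varphi_u$, $u\in Y$, satisfies {\rm(H0)} and has at most three critical points;
\item $c>0$, and {\rm(HY)$_d$} holds for every $d\in\R$;
\item $\Phi$ has no critical point in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We place a function of two variables without critical points along a curve which returns weakly to one of its own points.

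\smallskip\noindent\emph{The function of two variables.} For $\tau,\mu>0$ let
$$s:=\frac{\tau}{1+\mu},\qquad P(s):=3s^2-3s^3+s^4,\qquad k(\tau,\mu):=\mu P(s).$$
Then
\begin{equation}\label{planar}
\tau-k(\tau,\mu)=s+\mu s(1-s)^3 .
\end{equation}
This function has no critical point: in the coordinates $(s,\mu)$, its $\mu$-derivative vanishes only at $s=1$, where its $s$-derivative is $1$. We have $k_\tau=\frac\mu{1+\mu}P'(s)$, and $P'(s)=s(6-9s+4s^2)$ lies between two positive multiples of $s+s^3$. So we can fix $M>3$ such that
\begin{equation}\label{dom}
k_\tau(\tau,M)\le k_\tau(\tau,\mu),\qquad k(\tau,M)\le k(\tau,\mu)\qquad\text{for }\tau>0,\ 1\le\mu\le3 .
\end{equation}
Fix also an increasing diffeomorphism $\mu:\R\to(0,M)$ with bounded derivative and $\mu(0)=2$.

\smallskip\noindent\emph{The curve.} Let $H:=L^2(\R)$, take $e\in C_c^\infty(\R)$ of norm one in $H$, and set
$$\omega(x):=\tanh(x)\,e(\cdot-x),\qquad\mathcal C:=\omega(\R).$$
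Since $\omega(x)\rightharpoonup0=\omega(0)$ as $|x|\to\infty$, the set $\mathcal C$ is weakly compact. Hence $\dist(\cdot,\mathcal C)$ is attained and weakly lower semicontinuous. The derivatives $\omega'$ and $\omega''$ are bounded, and $\|\omega'(x)\|^2=\cosh^{-4}x+\|e'\|^2\tanh^2x$ is bounded away from zero. Moreover,
$$\|\omega(x)-\omega(x')\|^2\ge\big(1-|\langle e(\cdot-x),e(\cdot-x')\rangle|\big)(\tanh^2x+\tanh^2x'),$$
which is bounded away from zero when $|x-x'|$ is.

Thus, for $\rho>0$ small, all $x$ with $\|y-\omega(x)\|<2\rho$ lie in a short interval on which $\frac{d^2}{dx^2}\|y-\omega(x)\|^2\ge C$, with $C$ independent of $y$. It follows that each $y$ with $\dist(y,\mathcal C)<2\rho$ can be written uniquely as
$$y=\omega(x)+v,\qquad v\perp\omega'(x),\qquad\|v\|<2\rho,$$
and that $\|v\|=\dist(y,\mathcal C)$. By the implicit function theorem, $x=\xi(y)$ is a $C^1$ function with bounded derivative. We decrease $\rho$ so that $\mu(x)\in[1,3]$ whenever $\|\omega(x)\|<2\rho$. The function
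$$\chi(y):=\big(\max\{0,\,1-\rho^{-2}\dist(y,\mathcal C)^2\}\big)^2$$
is weakly upper semicontinuous, and $C^1$ with bounded derivative.

\smallskip\noindent\emph{The functional.} Let $X:=\R\times H$ and $Y:=\{(t,ty):t>0,\ \chi(y)>0\}$. Define
$$\Phi(t,ty):=t^2-\chi(y)\,k\big(t^2,\mu(\xi(y))\big)\ \text{ in }Y,\qquad\Phi(t,z):=t^2\ \text{ in }X\setminus Y.$$
This functional is $C^1$ in $\{t>0\}$, and the origin is the only point of $\overline Y$ with $t\le0$. Near the origin, $\Phi-t^2$ is $O(t^4)$ and its derivative is $O(|t|^3)$. Hence $\Phi\in C^1(X,\R)$. With $\tau=t^2$, we have $J=2\tau(1-\chi k_\tau)$ in $Y$ and $J=2\tau$ elsewhere. Now $k_\tau$ is a cubic polynomial in $\tau$ which vanishes at $0$ and has positive leading coefficient. This proves (2).

\smallskip\noindent\emph{Proof of {\rm(1)}.} We show that $\chi k$ and $\chi\tau k_\tau$, extended by zero outside $Y$, are weakly upper semicontinuous. Both are nonnegative, so it suffices to consider a weakly convergent sequence $(t_n,t_ny_n)\in Y$ along which one of them has a positive limit. Then $t_n\to t>0$, $y_n\rightharpoonup y$, and $\chi(y)\ge\limsup\chi(y_n)>0$. Moreover $\mu(\xi(y_n))$ stays away from zero, so we may assume that $\xi(y_n)\to x\in(-\infty,\infty]$.

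If $x$ is finite, then $y-\omega(x)\perp\omega'(x)$ and $\|y-\omega(x)\|\le\rho$. Hence $\xi(y)=x$, and the required inequality follows. If $x=\infty$, then $\|y\|\le\rho$, so $\|\omega(\xi(y))\|<2\rho$ and $\mu(\xi(y))\in[1,3]$. Since $\mu(\xi(y_n))\to M$, the inequality follows from \eqref{dom}.

\smallskip\noindent\emph{Proof of {\rm(3)}.} On $\cN\cap Y$ we have $\chi k_\tau=1$, whence
$$P'(s)=\frac{1+\mu}{\mu\chi}\ge1+\frac1M,\qquad\Phi=\tau-\frac{k}{k_\tau}=(1+\mu)\frac{3s(1-s)^2}{6-9s+4s^2}.$$
As $P'(0)=0$ and $P'(1)=1$, the number $s$ stays away from $0$ and $1$, so $c>0$. If $\Phi$ is bounded along a sequence in $\cN\cap Y$, then $s$ and $t$ stay in compact subsets of $(0,\infty)$, and $\chi\ge1/P'(s)$ stays away from zero. The sequence is therefore bounded, and its weak limit points lie in $Y$.

\smallskip\noindent\emph{Proof of {\rm(4)}.} Let $(t,ty)\in Y$, with $y=\omega(x)+v$ as above. If $v\ne0$, moving $y$ in the direction $v$ keeps $\xi$ fixed and changes $\chi$ with nonzero derivative. Since $k>0$, the point is not critical. If $v=0$, the point lies on the surface $(t,x)\mapsto(t,t\omega(x))$. There $\Phi$ is given by \eqref{planar}, which has no critical point.
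\end{proof}

\section{Applications to pdes}

Let $g:\Omega\times\R\to\R$ be a Carath\'eodory function and $G(x,t):=\int_0^tg(x,\tau)\,d\tau$. For $s>1$ and $\lambda\in\R$ we consider the condition:
\begin{itemize}
\item[(G)$_{s,\lambda}$] $|g(x,t)|\le C(1+|t|^{s-1})$ and $g(x,t)t\le\lambda|t|^s$ for all $x,t$. Moreover, $g(x,t)t/|t|^s$ converges as $|t|\to\infty$, uniformly in $x$.
\end{itemize}
No monotonicity of this quotient is required. Its limit is at most $\lambda$, so for $\theta>s$ and $\eps>0$ we have
\begin{equation}\label{G}
\theta G(x,t)-g(x,t)t\le\Big(\frac\theta s-1\Big)(\lambda+\eps)|t|^s+C_\eps .
\end{equation}
In this section $X=W_0^{1,p}(\Omega)$ and $\|u\|=\|\nabla u\|_p$.

\subsection{Indefinite quasilinear problems}

Consider
\begin{equation}\label{ind}
-\operatorname{div}\big(a(|\nabla u|^p)|\nabla u|^{p-2}\nabla u\big)=g(x,u)+b(x)|u|^{r-2}u,\qquad u\in W_0^{1,p}(\Omega),
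\end{equation}
where $1<p<r<p^*$, and $b\in L^\infty(\Omega)$ is positive on a set of positive measure. We assume that $a:(0,\infty)\to[1,\infty)$ is continuous and has a finite limit at infinity, and that $t\mapsto a(t^p)t^{p-1}$ is nondecreasing and tends to $0$ as $t\to0$. Set
$$Y:=\Big\{u\in X:\int_\Omega b|u|^r>0\Big\},\qquad\lambda^*:=\inf_{u\in Y}\frac{\|u\|^p}{\|u\|_p^p}.$$
Then $\lambda^*\ge\lambda_1(p)$. Since $\lambda_1(p)$ is simple, the inequality is strict when $\int_\Omega b\phi_1^r<0$.

\begin{cor}\label{cind}
Assume {\rm(G)$_{p,\lambda}$} with $\lambda<\lambda^*$. Then \eqref{ind} has a solution in $Y$ with positive energy, and a ground state relative to $Y$. The latter is a ground state if $\lambda<\lambda_1(p)$. If $g$ is odd in $t$, then \eqref{ind} has infinitely many solutions in $Y$.
\end{cor}

\begin{proof}
Let $A(t):=\int_0^ta$. The functional $I_0(u):=\frac1p\int_\Omega A(|\nabla u|^p)$ is convex and $C^1$, and the remaining terms of the energy are subcritical. So \eqref{class} holds. We apply Corollary \ref{QB} with $\kappa=p$, $\theta=r$,
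$$B(u)=\int_\Omega b|u|^r,\qquad Q(u)=I_0(u)-\int_\Omega G(x,u).$$
For $u\in Y$ we have
$$C(1+\|u\|^p)\ge Q'(u)u\ge\|u\|^p-\lambda\|u\|_p^p\ge\Big(1-\frac{\max\{\lambda,0\}}{\lambda^*}\Big)\|u\|^p,$$
and the same is true in $X$ with $\lambda_1(p)$ in place of $\lambda^*$. Next, $\frac rpA(t)-a(t)t=(\frac rp-1)a(\infty)t+o(t)$ as $t\to\infty$. Together with \eqref{G}, this gives
$$rQ(u)-Q'(u)u\ge\Big(\frac rp-1\Big)\big((1-\eps)\|u\|^p-(\lambda+\eps)\|u\|_p^p\big)-C_\eps .$$
For small $\eps$ the right-hand side is coercive in $Y$.

Finally, given $k$, choose $k$ Lebesgue points of $b$ at which $b>0$. Sufficiently concentrated bump functions centred at these points belong to $Y$ and have disjoint supports. The unit sphere of their span lies in $Y$, which provides an odd map $S^{k-1}\to Y$.
\end{proof}

The existence part is classical for $a\equiv1$ and $g=\lambda|t|^{p-2}t$; see \cite{AT,DP}. For $g=0$ and $a$ nonincreasing, see \cite[Corollary 4.4]{FRS}. In those cases (H1) holds in $Y$.

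\begin{rmk}
In Corollary \ref{cind} a fibering map can have arbitrarily many local maximizers. Fix $u\in Y\cap C_c^\infty(\Omega)$ and an admissible $g$, and let $\varphi_u'<0$ in $[t_0,\infty)$. Let $\zeta$ be odd and continuous, positive in $(1,2)$ and zero elsewhere in $[0,\infty)$. Replace $g(x,t)$ by
$$g(x,t)-\Lambda\,\zeta\Big(\frac{t}{t_0\|u\|_\infty}\Big),\qquad\Lambda>0 .$$
This preserves (G)$_{p,\lambda}$ and leaves $\varphi_u$ unchanged in $(0,t_0]$. For large $\Lambda$ it makes $\varphi_u'(2t_0)>0$, so a new local maximizer appears, and the procedure can be repeated. The uniqueness hypotheses of \cite{FRS,PSS,PRSS} then fail in $Y$. If we start from $a\equiv1$ and $g=\lambda|t|^{p-2}t$ with $\lambda_1(p)<\lambda<\lambda^*$, then in addition $\Phi(t\phi_1)<0$ for small $t>0$, so the origin is not a local minimizer.
\end{rmk}

\subsection{A $(p,q)$-Laplacian problem}

For $1<q<p$ and $\alpha>\lambda_1(p)$, consider
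\begin{equation}\label{pq}
-\Delta_pu-\Delta_qu=\alpha|u|^{p-2}u+g(x,u),\qquad u\in W_0^{1,p}(\Omega).
\end{equation}
The case $g=\beta|t|^{q-2}t$ is studied in \cite{BT,BT2} and \cite[Section 3]{FRS}. Set
$$Y:=\{u\in X:\|u\|^p<\alpha\|u\|_p^p\},\qquad\beta_*:=\inf_{u\in Y}\frac{\|\nabla u\|_q^q}{\|u\|_q^q}.$$
Following Dr\'abek and Robinson \cite{DR}, let $\lambda_k(p)$ be the infimum, over the odd continuous maps $h:S^{k-1}\to X\setminus\{0\}$, of the maximum of $\|u\|^p/\|u\|_p^p$ on the image of $h$.

\begin{cor}
Assume {\rm(G)$_{q,\beta}$} with $\beta<\beta_*$. Then \eqref{pq} has a solution in $Y$ with positive energy, and a ground state relative to $Y$. If $g$ is odd in $t$ and $\alpha>\lambda_k(p)$, then \eqref{pq} has at least $k$ pairs of solutions in $Y$ with positive energy.
\end{cor}

\begin{proof}
We have $\|\nabla u\|_q\ge C\|u\|$ in $Y$. Otherwise some sequence $(u_n)\subset S\cap Y$ would converge weakly to $0$, contradicting $\alpha\|u_n\|_p^p>1$. The energy satisfies \eqref{class}, and we take $\kappa=q$, $\theta=p$,
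$$B(u)=\alpha\|u\|_p^p-\|u\|^p,\qquad Q(u)=\frac1q\|\nabla u\|_q^q-\int_\Omega G(x,u).$$
For $u\in Y$ and $0<\eps<\beta_*-\beta$, condition (G)$_{q,\beta}$ and \eqref{G} give
$$C'(1+\|u\|^q)\ge Q'(u)u\ge\|\nabla u\|_q^q-\beta\|u\|_q^q\ge C\|u\|^q$$
and
$$pQ(u)-Q'(u)u\ge\Big(\frac pq-1\Big)\big(\|\nabla u\|_q^q-(\beta+\eps)\|u\|_q^q\big)-C_\eps\ge C\|u\|^q-C_\eps .$$
The inequality $\alpha>\lambda_k(p)$ provides an odd map $S^{k-1}\to Y$. Corollary \ref{QB} completes the proof.
\end{proof}

\section{Applications to systems of pdes}

Our arguments use neither truncations nor a maximum principle, so they extend to the system
$$-\Delta u=|v|^{p-2}v,\quad-\Delta v=g(x,u)+b(x)|u|^{r-2}u\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega .$$
Here $\Omega$ is smooth, $b$ is as in \eqref{ind}, $p>1$, $r>p':=\frac p{p-1}$, and $\frac1p+\frac1r>\frac{N-2}N$. As in \cite[Section 5]{FRS}, eliminating $v$ leads to the functional
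$$\Phi(u)=\frac1{p'}\|u\|^{p'}-\int_\Omega G(x,u)-\frac1r\int_\Omega b|u|^r$$
on $X=W^{2,p'}(\Omega)\cap W_0^{1,p'}(\Omega)$, with $\|u\|=\|\Delta u\|_{p'}$. Set
$$Y:=\Big\{u\in X:\int_\Omega b|u|^r>0\Big\},\qquad\Lambda^*:=\inf_{u\in Y}\frac{\|u\|^{p'}}{\|u\|_{p'}^{p'}} .$$

\begin{cor}
Assume {\rm(G)$_{p',\lambda}$} with $\lambda<\Lambda^*$. Then $\Phi$ has a critical point in $Y$ with positive energy, and a ground state relative to $Y$. If $g$ is odd in $t$, then $\Phi$ has infinitely many critical points in $Y$.
\end{cor}

\begin{proof}
The condition on $p$ and $r$ makes the embedding $X\subset L^r(\Omega)$ compact, so \eqref{class} holds. Let $B(u)=\int_\Omega b|u|^r$ and $Q=\Phi+\frac1rB$. As in the proof of Corollary \ref{cind}, the definition of $\Lambda^*$ and \eqref{G} give
$$C\|u\|^{p'}\le Q'(u)u\le C'(1+\|u\|^{p'}),\qquad rQ(u)-Q'(u)u\ge C\|u\|^{p'}-C'$$
for $u\in Y$. The same bump functions give odd maps $S^{k-1}\to Y$ for every $k$. Corollary \ref{QB} applies with $\kappa=p'$ and $\theta=r$.
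\end{proof}

\end{document}
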